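\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\sconv}{\mathbin{\bar{*}}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Stability and a Polynomial Inverse Theorem for Sumsets in Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gon\c{c}alves and Radchenko proved that sets $A_j\subseteq\{0,1,\dots,m\}^d$ satisfy
\[|A_1+\dots+A_n|\ge(|A_1|\cdots|A_n|)^{1/p},\qquad p=\frac{n\log(m+1)}{\log(nm+1)}.\]
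We improve this bound by a factor that measures how far the sets are from a family of parallel subcubes. If the bound is attained up to a factor $K\ge1$, then there are parallel subcubes $P_j$ with $|A_j\cap P_j|\ge K^{-C}\max(|A_j|,|P_j|)$, where $C$ does not depend on $d$ or $K$. This gives all cases of equality, and as $K\to1$ we obtain a stability estimate with the optimal leading constant. The improved inequality holds for unequal side lengths and for sup-convolutions of functions. It follows from a two-sided estimate for the deficit in the corresponding entropy inequality.
\end{abstract}

\maketitle

\section{Introduction}
This paper describes the subsets of a discrete hypercube whose sumset is nearly as small as the sharp power bound allows. Write $[m]=\{0,1,\dots,m\}$. Fix integers $n\ge2$ and $m_1,\dots,m_n\ge1$, and put
\[M=m_1+\dots+m_n,\qquad p_j=\frac{M\log(m_j+1)}{m_j\log(M+1)}.\]
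Then $1<p_j<M/m_j$ and $\prod_j(m_j+1)^{1/p_j}=M+1$. The bound in question is
\begin{equation}\label{eq:GRsets}
|A_1+\dots+A_n|\ge|A_1|^{1/p_1}\cdots|A_n|^{1/p_n},\qquad A_j\subseteq[m_j]^d.
\end{equation}
On the Boolean cube it is due to Woodall~\cite{Wo} and Hajela and Seymour~\cite{HS} for two summands, and to Landau, Logan and Shepp~\cite{LLS} and Brown, Keane, Moran and Pearce~\cite{BKMP} for any number of summands. Larger alphabets were studied by Bourgain, Dilworth, Ford, Konyagin and Kutzarova~\cite{BDFKK}. Becker, Ivanisvili, Krachun and Madrid~\cite{BIKM} settled the case $n=m_1=m_2=2$, and Hosle~\cite{Ho} and Hosle and Ivanisvili~\cite{HI} obtained related sharp inequalities for geometric progressions and for one Boolean summand. The general case was proved by Gon\c{c}alves and Radchenko in a functional form. With $f\sconv g(z)=\max_{x+y=z}f(x)g(y)$, their main theorem~\cite[Thm.~1]{GR} states that
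\begin{equation}\label{eq:GR}
\|f_1\sconv\cdots\sconv f_n\|_1\ge\|f_1\|_{p_1}\cdots\|f_n\|_{p_n}
\end{equation}
for all $f_j\colon\z^d\to\R_{\ge0}$ supported in $[m_j]^d$.

Full cubes give equality, so~\eqref{eq:GR} cannot be improved by a constant factor. We show that it can be improved by a fixed negative power of the correlation between the $f_j$ and the nearest family of parallel subcubes. We know of no earlier stability estimate for~\eqref{eq:GRsets} that is uniform in $d$, even for two subsets of $\{0,1\}^d$.

Unless stated otherwise, the positive constants $c,C$ and those implicit in $O(\cdot)$ and $\lesssim$ depend only on $M$. They never depend on $d$.

\subsection{Main Results}
Call a subspace $V\subseteq\R^d$ \emph{cubical} if it has a basis $v_1,\dots,v_k\in\{-1,0,1\}^d$ with pairwise disjoint supports; $k=0$ is allowed. An \emph{$m$-cube along $V$} is a set
\[P=z+\{t_1v_1+\dots+t_kv_k\colon t_i\in[m]\},\qquad z\in\z^d.\]
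For example, $\{(s,m-s,t,0)\colon s,t\in[m]\}$ is an $m$-cube. For a nonzero function $f\ge0$ let
\[\kappa_p(f,P)=\frac{\big(\sum_{x\in P}f(x)^{p/2}\big)^2}{|P|\,\|f\|_p^p}.\]
By Cauchy--Schwarz $\kappa_p(f,P)\le1$, with equality exactly when $f$ is a multiple of $\mathbf 1_P$. For a set $A$ we have $\kappa_p(\mathbf 1_A,P)=|A\cap P|^2/(|A||P|)$.

\begin{theorem}\label{thm:main}
There is $c=c(M)>0$ with the following property. For every $d$ and all nonzero $f_j\colon\z^d\to\R_{\ge0}$ supported in $[m_j]^d$, there are a cubical subspace $V$ and $m_j$-cubes $P_j$ along $V$ such that
\begin{equation}\label{eq:main}
\|f_1\sconv\cdots\sconv f_n\|_1\ge\prod_{j=1}^n\frac{\|f_j\|_{p_j}}{\kappa_{p_j}(f_j,P_j)^{c}}.
\end{equation}
In particular, equality holds in~\eqref{eq:GR} if and only if the $f_j$ are multiples of the indicator functions of $m_j$-cubes along a common cubical subspace.
\end{theorem}

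The functions are not assumed to be close to extremal. For sets we therefore get an inverse theorem with polynomial bounds for every value of the ratio in~\eqref{eq:GRsets}.

\begin{corollary}\label{cor:sets}
Let $A_j\subseteq[m_j]^d$ be nonempty and write $|A_1+\dots+A_n|=K\prod_j|A_j|^{1/p_j}$. There are $m_j$-cubes $P_j$ along a common cubical subspace such that:
\begin{enumerate}
\item[(a)] $|A_j\cap P_j|\ge K^{-C}\max(|A_j|,|P_j|)$ for every $j$;
\item[(b)] for every $j$ and $0<\eta<1$, all but at most $\eta|A_j|$ points of $A_j$ are covered by at most $(K/\eta)^C$ translates of $P_j$;
\item[(c)] if $K=1+\ep$ with $\ep\le c$, then
\[\sum_{j=1}^n\frac1{p_j}\,\frac{|A_j\triangle P_j|}{|P_j|}\le\ep+C\ep^{1+c}.\]
\end{enumerate}
\end{corollary}

The examples in Section~\ref{sec:examples} show that the polynomial dependence in~\eqref{eq:main} and in (a) is of the right order, that the exceptional points in (b) are necessary, and that the coefficient $1$ of $\ep$ in (c) is optimal. They also show that $c$ must depend on the alphabet: for two subsets of $[m]^d$ it is $O(1/\log m)$. Our proof uses compactness in dimension one and gives no explicit lower bound for $c(M)$.

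\subsection{The strategy and further main results}
We work with Shannon entropy $H$; all random variables take finitely many values. For random vectors $X_j\in[m_j]^d$ define the \emph{deficit}
\[\delta(X_1,\dots,X_n)=\max H(X_1+\dots+X_n)-\sum_{j=1}^n\frac{H(X_j)}{p_j},\]
where the maximum is over all couplings of the laws of the $X_j$. By a known duality, \eqref{eq:GR} is equivalent to $\delta\ge0$.

If $V$ is cubical, the intersection of $[m]^d$ with a coset of $V$ lies in an $m$-cube along $V$. Indeed, choose one coordinate in the support of each $v_i$ and require only these coordinates to lie in $[m]$. We measure the distance of a random vector $X\in[m]^d$ from the uniform law on such a cube by
\[\Delta_m(X,V)=H(X\bmod V)+\big|H(X)-\dim V\cdot\log(m+1)\big|.\]
The next theorem determines the deficit up to a constant factor, whatever its size.

\begin{theorem}\label{thm:entropy}
For all random vectors $X_j\in[m_j]^d$,
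\[\delta(X_1,\dots,X_n)\le\min_{V\text{ cubical}}\ \sum_{j=1}^n\Delta_{m_j}(X_j,V)\le C\,\delta(X_1,\dots,X_n).\]
\end{theorem}

The main case is $n=2$. Coupling the two vectors one coordinate at a time, we first find a set $B$ of coordinates on which both are nearly uniform and which nearly determines both. This says nothing about how the other coordinates depend on those in $B$. Using further couplings, we show that the dependence is approximately additive modulo a prime $q$. The polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT} then supplies a subspace of $\F_q^d$. That theorem is of no use on the original sets, since the doubling constant of a cube is exponential in its dimension.

To return to the integers we need one more result. Regard $[m]$ as a subset of $\F_q$, and for cubical $V$ let $\bar V\subseteq\F_q^d$ be the span of the reductions of the $v_i$. A $k$-dimensional affine subspace contains at most $(m+1)^k$ points of $[m]^d$, because it is a graph over $k$ of the coordinates (compare Odlyzko~\cite{Od}). We prove an inverse statement.

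\begin{theorem}\label{thm:subspace}
Let $m\ge1$, let $q>2m$ be prime, and let $E\subseteq\F_q^d$ be a subspace of dimension $k$. If a coset of $E$ contains at least $e^{-\eta}(m+1)^k$ points of $[m]^d$, then there is a cubical $V$ of dimension $k$ with $\dim(E\cap\bar V)\ge k-C_q\eta$, where $C_q$ depends only on $q$.
\end{theorem}

Theorem~\ref{thm:main} follows quickly from Theorem~\ref{thm:entropy}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Normalize $\|f_j\|_{p_j}=1$, let $X_j$ have law $\mu_j=f_j^{p_j}$, and put $h=f_1\sconv\cdots\sconv f_n$. For any coupling with sum $Z$, Jensen's inequality gives
\[\log\|h\|_1\ge H(Z)+\E\log h(Z)\ge H(Z)+\sum_j\E\log f_j(X_j)=H(Z)-\sum_j\frac{H(X_j)}{p_j}.\]
Let $V$ attain the minimum in Theorem~\ref{thm:entropy}. For a coset $F$ of $V$ with $\mu_j(F)>0$, let $P_F\supseteq F\cap[m_j]^d$ be an $m_j$-cube along $V$. Since $\sum_{x\in P_F}\mu_j(x)^{1/2}=\mu_j(F)\,\E[\mu_j(X_j)^{-1/2}\mid X_j\in F]$, Jensen's inequality gives
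\[-\log\kappa_{p_j}(f_j,P_F)\le\log|P_F|-2\log\mu_j(F)+\E[\log\mu_j(X_j)\mid X_j\in F].\]
The average of the right side with weights $\mu_j(F)$ is at most $2\Delta_{m_j}(X_j,V)$. Taking $P_j$ to be the best of the $P_F$, we obtain
\[\boxed{\ \log\|h\|_1\ \ge\ \delta(X_1,\dots,X_n)\ \ge\ \frac1C\sum_j\Delta_{m_j}(X_j,V)\ \ge\ \frac1{2C}\sum_j\log\frac1{\kappa_{p_j}(f_j,P_j)}.\ }\]
This is~\eqref{eq:main}. Equality in~\eqref{eq:GR} forces every $\kappa_{p_j}(f_j,P_j)$ to be $1$. Conversely, $m_j$-cubes along $V$ satisfy $|P_1+\dots+P_n|=(M+1)^{\dim V}=\prod_j|P_j|^{1/p_j}$.
\end{proof}

The approximate additivity in our argument is close in spirit to direct sum testing with small soundness, studied by Bhangale, Khot, Liu and Minzer~\cite{BKLM}. Here the function being tested takes values in a space of unbounded dimension, and the losses must be polynomial.

\subsection{Organization of the paper}
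Section~\ref{sec:one} treats dimension one, and Section~\ref{sec:words} contains two lemmas on product measures. Theorem~\ref{thm:subspace} is proved in Section~\ref{sec:subspace} and Theorem~\ref{thm:entropy} in Section~\ref{sec:structure}. Section~\ref{sec:sets} contains the proof of Corollary~\ref{cor:sets} and the examples. The duality argument is recalled in the Appendix.

\section{Stability in dimension one}\label{sec:one}
In this section $d=1$ and $n=2$. We write $a=m_1$ and $b=m_2$.

\subsection{The cases of equality}
We need two facts from the proof of~\eqref{eq:GR}. For $x_1>\dots>x_k>0$ and $s\in\R_{\ge0}^k$ put $|s|=\sum_is_i$, $x^r=(x_1^r,\dots,x_k^r)$ and
\[W(x;s)=1+\sum_{j=1}^k\frac{1-x_j^{-s_j}}{1-x_j^{-1}}\prod_{i\le j}x_i^{s_i},\]
where the fraction means $s_j$ if $x_j=1$.

First, let $f,g\ge0$ be supported in $[a],[b]$, each with first nonzero value $1$. By \cite[Thm.~3, Lemma~9, Cor.~10, Lemma~11]{GR}, combined as in \cite[\S3.2]{GR}, there are $x,s,t$ with $|s|\le a$ and $|t|\le b$ such that
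\begin{gather}
\|f\sconv g\|_1\ge W(x;\tfrac Mas)^{a/M}\,W(x;\tfrac Mbt)^{b/M},\label{eq:W1}\\
\|f\|_r^r\le W(x^r;s),\qquad\|g\|_r^r\le W(x^r;t)\qquad\text{for all }r\ge1.\label{eq:W2}
\end{gather}
Second, by \cite[Thm.~12]{GR}, if $r,r'\ge1$, $0<\alpha\le\alpha'$ and $(1+r|s|/\alpha)^{1/r}=(1+r'|s|/\alpha')^{1/r'}$, then
\begin{equation}\label{eq:W3}
W(x^\alpha;\tfrac r\alpha s)^{1/r}\ge W(x^{\alpha'};\tfrac{r'}{\alpha'}s)^{1/r'}.
\end{equation}

\begin{lemma}\label{lem:equality}
If nonzero $f,g\ge0$ supported in $[a],[b]$ satisfy $\|f\sconv g\|_1=\|f\|_{p_1}\|g\|_{p_2}$, then either each is supported at one point, or they are constant on $[a]$ and $[b]$ respectively.
\end{lemma}

\begin{proof}
Normalize as above. We claim that $W(x;\frac Mas)^{a/M}\ge\|f\|_{p_1}$, with equality only if $f$ is supported at one point or $f=\mathbf 1_{[a]}$. The lemma follows from this claim, its analogue for $g$, and~\eqref{eq:W1}. The mixed cases do not give equality because $p_1,p_2>1$.

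Since $W\ge1$, we may assume that $f$ has at least two nonzero values. Then $S=|s|>0$ by~\eqref{eq:W2}. For $r>0$ put
\[\gamma=\frac aM\log\Big(1+\frac{MS}a\Big),\qquad\alpha(r)=\frac{rS}{e^{\gamma r}-1},\qquad\Psi(r)=\frac1r\log W\Big(x^{\alpha(r)};\frac{rs}{\alpha(r)}\Big).\]
The function $\alpha$ is decreasing and $(1+rS/\alpha(r))^{1/r}=e^\gamma$. So $\Psi$ is nondecreasing on $[1,\infty)$ by~\eqref{eq:W3}. We have $\alpha(M/a)=1$, and $\alpha(r_0)=r_0$ for $r_0=\gamma^{-1}\log(1+S)$. Bernoulli's inequality gives $r_0\ge1$. Moreover $r_0$ is a strictly increasing function of $S$, as one sees by logarithmic differentiation, since $(1+y)\log(1+y)/y$ is strictly increasing. Hence $r_0\le p_1<M/a$, and $r_0=p_1$ only if $S=a$. Therefore
\[W(x;\tfrac Mas)^{a/M}=e^{\Psi(M/a)}\ge e^{\Psi(r_0)}=W(x^{r_0};s)^{1/r_0}\ge\|f\|_{r_0}\ge\|f\|_{p_1}.\]

Suppose that equality holds throughout. Then $r_0=p_1$, $S=a$, and $\Psi$ is constant on $[p_1,M/a]$. Let $u$ be the concave function on $[0,S]$ with $u(0)=0$ and slopes $\log x_i$ on consecutive intervals of lengths $s_i$. With $\beta(v)=v/(1-e^{-v})$ and $\beta(0)=1$, integration over each of these intervals gives
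\[\Psi(r)=\frac1r\log\Big(1+\frac{e^{\gamma r}-1}{S}\int_0^S\beta\big(\alpha(r)u'(y)\big)e^{ru(y)}\,dy\Big).\]
Thus $\Psi$ is real analytic, and hence constant, on $(0,\infty)$. Its limits at the two ends are
\[\Psi(0^+)=\frac\gamma S\int_0^S\beta\Big(\frac{Su'}{\gamma}\Big),\qquad\Psi(\infty)=\gamma+\max u=\frac\gamma S\int_0^S\Big(1+\Big(\frac{Su'}\gamma\Big)_+\Big).\]
We have $\beta(v)<1$ for $v<0$ and $\beta(v)=v+\beta(-v)$, so $\beta(v)<1+v_+$ for $v\ne0$. It follows that $u=0$, and so $W(x^r;s)=a+1$ for all $r$. Letting $r\to\infty$ in~\eqref{eq:W2} gives $f\le1$. Since $\|f\|_{p_1}^{p_1}=a+1$, we conclude that $f=\mathbf 1_{[a]}$.
\end{proof}

\subsection{A coupling with a quantitative gain}
We use the classical coupling of Bayes. Choose $\theta$ uniformly in $[0,1]$ and, given $\theta$, take independent binomial variables with parameters $(m_j,\theta)$. Their joint law $\pi$ is strictly positive on $\prod_j[m_j]$. Since $\int_0^1\binom mi\theta^i(1-\theta)^{m-i}d\theta=1/(m+1)$, its marginals are uniform and the sum is uniform on $[M]$. This construction works for every $n$.

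Let $D(\cdot\|\cdot)$ denote relative entropy. For a law $\mu$ on $[m]$ write $D(\mu)=\log(m+1)-H(\mu)$, its relative entropy with respect to the uniform law.

\begin{proposition}\label{prop:one}
Any laws $\mu$ on $[a]$ and $\nu$ on $[b]$ have a coupling $\tau\ge c\,\mu\otimes\nu$ under which the law $\zeta$ of the sum satisfies
\begin{equation}\label{eq:one}
H(\zeta)-\frac{H(\mu)}{p_1}-\frac{H(\nu)}{p_2}\ge c\min\{H(\mu)+H(\nu),\,D(\mu)+D(\nu)\}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} (Near point masses). Suppose that $\mu(x_0)=1-s_1$ and $\nu(y_0)=1-s_2$, with $s=s_1+s_2$ small. Take $\tau=\mu\otimes\nu$. Then $H(\mu)+H(\nu)\le s\log(1/s)+O(s)$. Also $\zeta(x_0+y_0)=1-s+O(s^2)$, so $H(\zeta)\ge s\log(1/s)-O(s)$. Since $p_1,p_2>1$, this proves~\eqref{eq:one} for small $s$.

{\bf Step 2.} (Near the uniform laws). Consider the linear map that sends a signed measure on $[a]\times[b]$ to its two marginals and its image under addition. If $\phi(x)+\psi(y)=\chi(x+y)$ on $[a]\times[b]$, then taking differences shows that $\phi,\psi,\chi$ are affine with a common slope. So the range of the map consists of all triples with equal masses in which the first moments of the first two measures add up to that of the third.

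Let $\mu,\nu$ have means $a/2+t_1$ and $b/2+t_2$, and let $v(m)=m(m+2)/12$ be the variance of the uniform law on $[m]$. If $\mu,\nu$ are close enough to uniform, we can therefore perturb $\pi$ to a coupling $\tau\ge\pi/2$ of $\mu,\nu$ with
\[\zeta(z)=\frac1{M+1}\Big(1+\frac{(t_1+t_2)(z-M/2)}{v(M)}\Big).\]
Near the uniform law, $D$ is $\frac12+o(1)$ times the variance of the density. By Cauchy--Schwarz,
\[D(\mu)\ge\frac{(1-o(1))t_1^2}{2v(a)},\qquad D(\nu)\ge\frac{(1-o(1))t_2^2}{2v(b)},\qquad D(\zeta)=\frac{(1+o(1))(t_1+t_2)^2}{2v(M)}.\]
A second use of Cauchy--Schwarz gives $D(\zeta)\le(\lambda+o(1))\big(D(\mu)/p_1+D(\nu)/p_2\big)$, where
\[\lambda=\frac{p_1v(a)+p_2v(b)}{v(M)}=\frac{(a+2)\log(a+1)+(b+2)\log(b+1)}{(M+2)\log(M+1)}.\]
(The same comparison of variances appears in~\cite{Br,HI}.) The function $(y+2)\log(y+1)$ vanishes at $0$ and has second derivative $y/(y+1)^2$, so it is strictly superadditive and $\lambda<1$. The left side of~\eqref{eq:one} equals $D(\mu)/p_1+D(\nu)/p_2-D(\zeta)$, so~\eqref{eq:one} holds near the uniform pair.

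{\bf Step 3.} (Compactness). Remove open neighborhoods of the pairs treated above. On the remaining compact set the deficit $\delta(\mu,\nu)$ is positive, by Lemma~\ref{lem:equality} and Lemma~\ref{lem:duality} of the Appendix. It is also continuous, because a coupling of $\mu,\nu$ can be changed into one of $\mu',\nu'$ at an $\ell^1$ cost of at most $\|\mu-\mu'\|_1+\|\nu-\nu'\|_1$. So it is at least some $c_0>0$ on this set. Mix an optimal coupling with a small fixed multiple of $\mu\otimes\nu$. By uniform continuity of $H$, the left side of~\eqref{eq:one} stays above $c_0/2$, while the minimum on the right is bounded.
\end{proof}

\section{Entropy on product spaces}\label{sec:words}
The constants in this section depend on the given laws and maps, but not on $k$. The first lemma is an entropic form of reverse hypercontractivity; see~\cite{MOS,LCCV}.

\begin{lemma}\label{lem:couple}
Let $\rho$ be a strictly positive law on a finite set $\Omega_1\times\Omega_2$, with marginals $\rho_1,\rho_2$. Any laws $\lambda_i$ on $\Omega_i^k$ have a coupling $\lambda$ with
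\[D(\lambda\|\rho^{\otimes k})\le C\big(D(\lambda_1\|\rho_1^{\otimes k})+D(\lambda_2\|\rho_2^{\otimes k})\big).\]
\end{lemma}

\begin{proof}
Let $k=1$ and $s=\|\lambda_1-\rho_1\|_1+\|\lambda_2-\rho_2\|_1$. By Pinsker's inequality it suffices to achieve $D(\lambda\|\rho)\le Cs^2$. For small $s$ take
\[\lambda=\rho+(\lambda_1-\rho_1)\otimes\rho_2+\rho_1\otimes(\lambda_2-\rho_2)\]
and use $D(\lambda\|\rho)\le\sum(\lambda-\rho)^2/\rho$. Otherwise any coupling works, since $D(\cdot\|\rho)$ is bounded. For general $k$, generate the pairs of letters in order, at each step coupling in this way the conditional laws of the next letter under $\lambda_1$ and $\lambda_2$. The chain rule gives the result.
\end{proof}

Let $\si_1,\dots,\si_r$ be maps defined on a finite set $\Omega$. A map $\si$ is their \emph{common part} if the equivalence relation $\si(x)=\si(y)$ is generated by the relations $\si_t(x)=\si_t(y)$. Maps act on words in $\Omega^k$ letter by letter. The next lemma is a quantitative form of the theorem of G\'acs and K\"orner~\cite{GK}. Inequalities like~\eqref{eq:common} for independent letters appear in~\cite{MM}; we need to allow dependent letters.

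\begin{lemma}\label{lem:common}
Let $\rho$ be a strictly positive law on $\Omega$, and let $\si$ be the common part of $\si_1,\dots,\si_r$. For a random word $\om\in\Omega^k$ and a map $\phi$ on $\Omega$ put $D_\phi(\om)=D(\om\|\rho^{\otimes k})-D(\phi\om\|(\phi\rho)^{\otimes k})$. Then
\begin{equation}\label{eq:factor}
D_\si(\om)\le C\sum_tD_{\si_t}(\om).
\end{equation}
Moreover, for every random variable $Z$ defined jointly with $\om$,
\begin{equation}\label{eq:common}
H(Z\mid\si\om)\le C\Big(D(\om\|\rho^{\otimes k})+\sum_tH(Z\mid\si_t\om)\Big).
\end{equation}
\end{lemma}

\begin{proof}
First let $k=1$ and let $\lambda$ be the law of $\om$. Both sides of~\eqref{eq:factor} are averages over the fibers of $\si$, so we may assume that $\si$ is constant. Let $T_t\lambda$ be the measure that gives each fiber of $\si_t$ the same mass as $\lambda$ does and is proportional to $\rho$ on that fiber. Then $D_{\si_t}(\om)=D(\lambda\|T_t\lambda)\ge\frac12\|\lambda-T_t\lambda\|_1^2$. By the definition of the common part, the seminorm $\sum_t\|\lambda-T_t\lambda\|_1$ vanishes exactly on the multiples of $\rho$. On probability measures it therefore dominates a multiple of $\|\lambda-\rho\|_1$. Since $D(\lambda\|\rho)\le C\|\lambda-\rho\|_1^2$, this proves the case $k=1$.

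Write $D_\phi(\om\mid Z)$ for the average of $D_\phi$ over the conditional laws of $\om$ given $Z$. Then
\[D_\phi(\om\mid Z)=-\sum_l\E\log\rho(\om_l\mid\phi\om_l)-H(\om\mid\phi\om,Z)=D_\phi(\om)+I(\om;Z\mid\phi\om),\]
which can only increase when $Z$ is refined. Since $\si$ is a function of each $\si_t$, the chain rule and the case $k=1$ give
\begin{align*}
D_\si(\om)=\sum_lD_\si(\om_l\mid\om_{<l},\si\om_{>l})&\le C\sum_{t,l}D_{\si_t}(\om_l\mid\om_{<l},\si\om_{>l})\\
&\le C\sum_{t,l}D_{\si_t}(\om_l\mid\om_{<l},\si_t\om_{>l})=C\sum_tD_{\si_t}(\om).
\end{align*}
Now apply~\eqref{eq:factor} conditionally on $Z$. As $0\le D_\phi(\om)\le D(\om\|\rho^{\otimes k})$, we get
\[I(\om;Z\mid\si\om)\le C\sum_t\big(D(\om\|\rho^{\otimes k})+H(Z\mid\si_t\om)\big).\]
Adding $H(Z\mid\om)\le H(Z\mid\si_1\om)$ gives~\eqref{eq:common}.
\end{proof}

\section{Subspaces with many points in a cube}\label{sec:subspace}
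We separate two cases: a matrix either has two large invertible minors on the same rows and disjoint columns, or it is close in rank to a matrix with at most one nonzero entry in each row. For related work on linear forms in variables restricted to a subset of $\F_q$, see Gowers and Karam~\cite{GoKa}.

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
Implied constants in this proof depend on $q$. After permuting coordinates, $E=\{(u,Lu)\colon u\in\F_q^k\}$ for a matrix $L$. For $u$ uniform in $[m]^k$ and some vector $z$, the hypothesis reads
\begin{equation}\label{eq:prob}
\PP(Lu+z\in[m]^{d-k})\ge e^{-\eta}.
\end{equation}
Choose $t\ge0$ maximal such that there are a set $I$ of $t$ rows and disjoint sets $J_1,J_2$ of $t$ columns for which the submatrices $L_1=L_{I,J_1}$ and $L_2=L_{I,J_2}$ are invertible.

{\bf Step 1.} (Bounding $t$). Let $\phi$ be the characteristic function of the uniform law on $[m]\subset\F_q$, and let $\Phi=\phi^{\otimes t}$. In~\eqref{eq:prob} keep only the rows in $I$ and condition on the coordinates of $u$ outside $J_1\cup J_2$. Fourier inversion and H\"older's inequality give
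\[e^{-\eta}\le\Big(\frac{m+1}q\Big)^t\sum_{\xi\in\F_q^t}|\Phi(L_1^T\xi)\Phi(L_2^T\xi)\Phi(\xi)|\le\Big(\frac{m+1}q\sum_{\xi\in\F_q}|\phi(\xi)|^3\Big)^t.\]
By Parseval, $\frac{m+1}q\sum|\phi|^2=1$. For $\xi\ne0$ we have $|\phi(\xi)|<1$, and these values are not all zero because $m+1<q$. So the last base is less than $1$, and $t\lesssim\eta$.

{\bf Step 2.} (One entry in each row). Fix a row $i\notin I$. For $s=1,2$, subtract from it the linear combination of the rows in $I$ that agrees with it on $J_s$, and call the result $r^s$. For $j\notin J_s$, the submatrix on $(I\cup\{i\})\times(J_s\cup\{j\})$ is invertible exactly when $r^s_j\ne0$. By maximality of $t$, one of $r^1,r^2$ has at most one nonzero entry outside $J_1\cup J_2$. Hence $L=L'+L''$, where each row of $L'$ has at most one nonzero entry, and the rows of $L''$ lie in the span of the rows in $I$ and the unit vectors indexed by $J_1\cup J_2$. Thus $L''$ has rank at most $3t$, and for some $z'$,
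\[\PP(L'u+z'\in[m]^{d-k})\ge e^{-\eta}q^{-3t}.\]

{\bf Step 3.} (Signs). Suppose that $\lambda y+w\in[m]$ in $\F_q$ for all $y\in[m]$. The consecutive differences of these $m+1$ elements of $[m]$ are integers in the interval $[-m,m]$ that are congruent modulo $q>2m$. So they are equal, and $\lambda\in\{0,\pm1\}$. Let $J$ be the set of columns of $L'$ containing an entry outside $\{0,\pm1\}$. For each $j\in J$ the event in the last display excludes a value of $u_j$, so its probability is at most $(m/(m+1))^{|J|}$. Hence $|J|\lesssim\eta$.

Let $L_0$ be $L'$ with the columns in $J$ replaced by zero, viewed as an integer matrix with entries $0,\pm1$. Then $V=\{(u,L_0u)\colon u\in\R^k\}$ is cubical, and $k-\dim(E\cap\bar V)$ is the rank of $L-L_0$ over $\F_q$. This is at most $3t+|J|\lesssim\eta$.
\end{proof}

\section{The structure forced by the deficit}\label{sec:structure}
Until the end of Section~\ref{sec:linear} we take $n=2$. Let $X\in[a]^d$ and $Y\in[b]^d$ be random vectors, and let $\delta=\delta(X,Y)$. We write $Z_B$ for the restriction of a vector $Z$ to a set $B$ of coordinates.

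\subsection{A set of free coordinates}

\begin{proposition}\label{prop:base}
There is a set $B$ of coordinates such that, with $k=|B|$, both $H(X)$ and $H(X_B)$ are $k\log(a+1)+O(\delta)$, and both $H(Y)$ and $H(Y_B)$ are $k\log(b+1)+O(\delta)$.
\end{proposition}

\begin{proof}
Let $\mu_l$ be the conditional law of $X_l$ given $X_{<l}$, and $\nu_l$ that of $Y_l$ given $Y_{<l}$. Couple $X$ and $Y$ in the manner of Knothe: given $(X_{<l},Y_{<l})$, draw $(X_l,Y_l)$ from the coupling $\tau_l$ of $\mu_l,\nu_l$ given by Proposition~\ref{prop:one}. Put
\[\xi_l=\frac{H(\mu_l)}{\log(a+1)},\qquad\eta_l=\frac{H(\nu_l)}{\log(b+1)},\qquad Q(s,t)=s(1-t)+t(1-s).\]
For $s,t\in[0,1]$ we have
\begin{equation}\label{eq:Q}
\tfrac12\min(s+t,2-s-t)\le Q(s,t)\le\min(s+t,2-s-t).
\end{equation}
Since $H(X+Y)\ge\sum_lH(X_l+Y_l\mid X_{<l},Y_{<l})$, summing~\eqref{eq:one} gives $\sum_l\E Q(\xi_l,\eta_l)\lesssim\delta$.

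To move the expectation inside $Q$, we adapt Witsenhausen's tensorization of maximal correlation~\cite{Wi}. Let $F=F(X)$ and $G=G(Y)$ be real valued, and put $F_l=\E[F\mid X_{\le l}]-\E[F\mid X_{<l}]$ and $G_l=\E[G\mid Y_{\le l}]-\E[G\mid Y_{<l}]$. By the construction of the coupling, these are also martingale differences for the joint filtration. Write $\tau_l=c\,\mu_l\otimes\nu_l+(1-c)\tau_l'$, where $\tau_l'$ is again a coupling of $\mu_l,\nu_l$. The product part contributes nothing to $\E F_lG_l$, so Cauchy--Schwarz gives
\[\operatorname{Cov}(F,G)=\sum_l\E F_lG_l\le(1-c)\sum_l(\E F_l^2\,\E G_l^2)^{1/2}\le(1-c)(\operatorname{Var}F\operatorname{Var}G)^{1/2}.\]
Let $s_l=\E\xi_l$ and $t_l=\E\eta_l$. As $\xi_l,\eta_l\in[0,1]$, we obtain
\[2\operatorname{Cov}(\xi_l,\eta_l)\le2(1-c)\sqrt{s_l(1-s_l)t_l(1-t_l)}\le(1-c)Q(s_l,t_l).\]
Hence $\E Q(\xi_l,\eta_l)=Q(s_l,t_l)-2\operatorname{Cov}(\xi_l,\eta_l)\ge cQ(s_l,t_l)$. With $B=\{l\colon s_l+t_l>1\}$, it follows from~\eqref{eq:Q} that
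\[\sum_{l\in B}(2-s_l-t_l)+\sum_{l\notin B}(s_l+t_l)\lesssim\delta.\]
Finally, $\log(a+1)\sum_{l\in B}s_l\le H(X_B)\le H(X)=\log(a+1)\sum_ls_l$, and likewise for $Y$.
\end{proof}

\subsection{Linearity modulo a prime}\label{sec:linear}
Keep $B$ and $k$ from Proposition~\ref{prop:base}. Let $q$ be the least prime greater than $2M$, and denote reduction modulo $q$ by a bar.

The Ruzsa distance of two random variables in $\F_q^d$ is $\mathrm d[G;G']=H(G-G')-\frac12H(G)-\frac12H(G')$, computed for independent copies. We use the polynomial Freiman--Ruzsa theorem in the following form~\cite[Thm.~1.3]{GGMT}: for all $G,G'$ there is a subspace $E$ whose uniform law $U_E$ satisfies
\begin{equation}\label{eq:PFR}
\mathrm d[G;U_E]\le C_0\,q^3\,\mathrm d[G;G'],
\end{equation}
where $C_0$ is an absolute constant.

\begin{proposition}\label{prop:linear}
There is a subspace $E\subseteq\F_q^d$ with $\dim E\le k+O(\delta)$ and
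\[H(\bar X\bmod E)+H(\bar Y\bmod E)\lesssim\delta.\]
\end{proposition}

\begin{proof}
Call a random vector $Z$ in $\z^d$ or $\F_q^d$ \emph{graphical} if $H(Z\mid Z_B)\lesssim\delta$. Say that a tuple $(Z^1,\dots,Z^r)$ \emph{follows} a law $\rho$ if the word $\om=((Z^1_l,\dots,Z^r_l))_{l\in B}$ satisfies $D(\om\|\rho^{\otimes k})\lesssim\delta$. Independent tuples jointly follow the product of their laws, and letterwise images follow the image law. Every law $\rho$ and every number of vectors below depends only on $a$ and $b$, so the same is true of the constants. We apply~\eqref{eq:common} four times, always with $\Omega=\supp\rho$.

By Proposition~\ref{prop:base}, $X$ and $Y$ are graphical and follow the uniform laws on $[a]$ and $[b]$. By the definition of $\delta$, every coupling satisfies $H(X+Y)\le k\log(M+1)+O(\delta)$. If a coupling follows $\pi$, then $H((X+Y)_B)\ge k\log(M+1)-O(\delta)$, and so its sum is graphical.

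{\bf Step 1.} (An independent pair). We show that the sum of independent copies of $X$ and $Y$ is graphical. For odd $N\ge3$ consider the Markov chain $(y_0,\dots,y_N)$, with $y_t\in[a]$ for even $t$ and $y_t\in[b]$ for odd $t$, in which each consecutive pair has law $\pi$, up to order. Let $\rho_0$ be its law, $\rho'$ the law of $(y_1,\dots,y_{N-1})$, and $e_N$ the law of $(y_0,y_N)$. Define
\[\rho(y)=\rho_0(y)+\Big(\frac1{(a+1)(b+1)}-e_N(y_0,y_N)\Big)\rho'(y_1,\dots,y_{N-1}).\]
We have $\rho_0\ge(\min\pi)^2\rho'$, and $e_N$ tends to the uniform law because all transition probabilities are positive. Fix $N$ so large that $\rho$ is strictly positive. The correction term sums to zero over $y_0$ and also over $y_N$. So under $\rho$ consecutive pairs still have law $\pi$, while $y_0$ and $y_N$ are independent and uniform.

Start with independent copies $Z^0$ of $X$ and $Z^N$ of $Y$. Adjoin $Z^1,\dots,Z^{N-1}$ one at a time, alternately copies of $Y$ and of $X$: first choose $Z^t_B$ by Lemma~\ref{lem:couple}, applied to the appropriate marginal of $\rho$, and then choose the other coordinates from their conditional law. The resulting tuple follows $\rho$, so each $Z^{t-1}+Z^t$ is graphical. Now
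\[Z:=Z^0+Z^N=\sum_{t=1}^N(-1)^{t-1}(Z^{t-1}+Z^t).\]
Hence $H(Z\mid\si_i\om)\lesssim\delta$ for both $\si_1=(y_0,y_N)$ and $\si_2=(y_{t-1}+y_t)_{t=1}^N$.

The common part of these maps is $y_0+y_N$. Indeed, both determine this sum. If $y_0<a$ and $y_N>0$, we can set the inner even entries to $0$ and the inner odd entries to $1$, which preserves $\si_1$. We can then raise all even entries and lower all odd entries by $1$, which preserves $\si_2$ and moves the endpoints to $(y_0+1,y_N-1)$. So $Z$ is graphical by~\eqref{eq:common}.

{\bf Step 2.} (Longer sums). A \emph{mixed sum} is a sum $S=\sum_sX^s+\sum_tY^t$ of a bounded number of independent copies of $X$ and $Y$, with at least one of each. Let $\si_{st}$ record $x_s+y_t$ and each of the other summands. By Step~1, $H(S\mid\si_{st}\om)\lesssim\delta$.

The common part of the $\si_{st}$ is the total sum. To see this, note that two tuples with the same sum are joined by a sequence of transfers of one unit from one entry to another. A transfer between entries of different types preserves some $\si_{st}$. A transfer between entries of the same type can be routed through an entry of the other type, which receives first if it is $0$ and gives first otherwise. By~\eqref{eq:common}, every mixed sum is graphical.

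{\bf Step 3.} (Reduction modulo $q$). We show that $\bar S$ is graphical for every mixed sum $S$. Take copies $X^1,\dots,X^q$ of $X$ and $Y'$ of $Y$, independent of each other and of $S$. The tuple $(S,X^1,\dots,X^q,Y')$ follows a law whose support is $[L]\times[a]^q\times[b]$ for some $L$. We have
\[S\equiv\Big(S+\sum_{t=1}^qX^t\Big)-\sum_{t=1}^q(X^t+Y')\pmod q.\]
By Step~2, $H(\bar S\mid\si_i\om)\lesssim\delta$ for $\si_1=s$ and for $\si_2=(s+\sum_tx_t,\,x_1+y,\dots,x_q+y)$. Both maps determine $s\bmod q$, and $\si_2$ takes the same value at $(s,0,\dots,0,1)$ and $(s-q,1,\dots,1,0)$. So their common part is $s\bmod q$, and~\eqref{eq:common} applies.

{\bf Step 4.} (Small doubling). Fix a mixed sum $S$ with so many terms that $\bar S$ follows a law $\lambda>1/(2q)$ on $\F_q$. This is possible because sums of independent uniform elements of $[a]$ and $[b]$ equidistribute modulo $q$. Then
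\[\tau(s,s')=\frac{\lambda(s)+\lambda(s')}q-\frac1{q^2}\]
is a strictly positive coupling of $\lambda$ with itself, under which $s+s'$ is exactly uniform. By Lemma~\ref{lem:couple} there is a pair $(T^1,T^2)$ of copies of $\bar S$ that follows $\tau$. In particular
\begin{equation}\label{eq:lower}
H(T^1+T^2)\ge k\log q-O(\delta).
\end{equation}
Let $(T^3,T^4)$ be an independent copy of this pair. Let $T^5$ be the sum of further independent copies of $\bar X$ and $\bar Y$, and let $R^1,\dots,R^5$ be further independent copies of $\bar S$. By Step~3 each of $T^i$, $T^i+R^i$ and $\sum_iR^i$ is graphical. Since
\[Z:=\sum_{i=1}^5T^i=\sum_{i=1}^5(T^i+R^i)-\sum_{i=1}^5R^i,\]
we have $H(Z\mid\si_1\om),H(Z\mid\si_2\om)\lesssim\delta$ for $\si_1=(t_i)_i$ and $\si_2=((t_i+r_i)_i,\sum_ir_i)$. Here $r$ ranges freely over $\F_q^5$, and $\si_2(t,r)=\si_2(t',r+t-t')$ whenever $\sum t_i=\sum t_i'$. So the common part is $\sum_it_i$. By~\eqref{eq:common} $Z$ is graphical, and therefore $H(Z)\le k\log q+O(\delta)$.

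Put $G=T^3+T^4+T^5$ and $G'=-(T^1+T^2)$. These are independent and $G-G'=Z$. By~\eqref{eq:lower}, both have entropy $k\log q+O(\delta)$, and $\mathrm d[G;G']\lesssim\delta$. By~\eqref{eq:PFR} there is a subspace $E$ with
\[\mathrm d[G;U_E]=H(G\bmod E)+\tfrac12\big(\log|E|-H(G)\big)\lesssim\delta.\]
This gives $\dim E\le k+O(\delta)$. Since $H(G)\le H(G\bmod E)+\log|E|$, it also gives $H(G\bmod E)\lesssim\delta$. Copies of $\bar X$ and $\bar Y$ are independent summands of $G$, so their entropies modulo $E$ are no larger.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}
Write $\delta=\delta(X_1,\dots,X_n)$. For every coupling and every cubical $V$,
\[H\Big(\sum_jX_j\Big)\le\sum_jH(X_j\bmod V)+\dim V\cdot\log(M+1).\]
Since $\log(M+1)=\sum_jp_j^{-1}\log(m_j+1)$ and $p_j>1$, the first inequality of the theorem follows.

For the second, note that a cubical subspace $V$ is the common zero set of a family of linear forms of the types $x_l$ and $x_l\pm x_{l'}$. The same forms define $\bar V$.

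\noindent\textbf{Case $n=2$.} Take $E$ from Proposition~\ref{prop:linear}. Some coset of $E$ contains at least
\[\exp\big(H(X)-H(\bar X\bmod E)\big)\ge e^{-O(\delta)}(a+1)^k\]
points of $[a]^d$. No coset contains more than $(a+1)^{\dim E}$, so $\dim E=k+O(\delta)$. Theorem~\ref{thm:subspace} now gives a cubical $V$ with $\dim V=\dim E$ such that $E\cap\bar V$ has codimension $O(\delta)$ in $E$. Hence
\[H(\bar X\bmod\bar V)\le H(\bar X\bmod E)+\log|E/(E\cap\bar V)|\lesssim\delta,\]
and likewise for $Y$. On a difference of two points of $[M]^d$, the defining forms of $V$ have absolute value at most $2M<q$. So two such points are congruent modulo $V$ exactly when their reductions are congruent modulo $\bar V$. Together with Proposition~\ref{prop:base}, this proves $\Delta_a(X,V)+\Delta_b(Y,V)\lesssim\delta$.

\noindent\textbf{Case $n>2$.} Put $w(m)=\log(m+1)/m$, so that $1/p_j=w(M)/w(m_j)$. For $j\ge2$ let $\delta_j$ be the deficit of the pair $(X_1,X_j)$, formed with the exponents of the pair $(m_1,m_j)$. Couple this pair optimally, and apply Lemma~\ref{lem:duality} to $X_1+X_j\in[m_1+m_j]^d$ and the other $n-2$ vectors. Gluing the two couplings along $X_1+X_j$ gives
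\[\max H\Big(\sum_iX_i\Big)\ge w(M)\Big(\frac{H(X_1+X_j)}{w(m_1+m_j)}+\sum_{i\ne1,j}\frac{H(X_i)}{w(m_i)}\Big)=\sum_i\frac{H(X_i)}{p_i}+\frac{w(M)\,\delta_j}{w(m_1+m_j)}.\]
So $\delta_j\lesssim\delta$, and there are cubical $V_j$ with $\Delta_{m_1}(X_1,V_j)+\Delta_{m_j}(X_j,V_j)\lesssim\delta$.

We check that $V=V_2$ works for every $j$. Both $V$ and $V_j$ have dimension $H(X_1)/\log(m_1+1)+O(\delta)$, while
\[H(X_1)\le H(X_1\bmod V)+H(X_1\bmod V_j)+\dim(V\cap V_j)\log(m_1+1).\]
Thus $V\cap V_j$ has codimension $r\lesssim\delta$ in $V_j$. It is cut out of $V_j$ by $r$ of the defining forms of $V$, each of which takes at most $2M+1$ values on $[m_j]^d$. Therefore
\[H(X_j\bmod V)\le H(X_j\bmod V_j)+r\log(2M+1)\lesssim\delta.\]
As $\dim V=\dim V_j+O(\delta)$, we conclude that $\Delta_{m_j}(X_j,V)\lesssim\delta$. \qed

\section{Near-extremal sets}\label{sec:sets}

\subsection{Proof of Corollary~\ref{cor:sets}}
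Apply Theorem~\ref{thm:main} to $f_j=\mathbf 1_{A_j}$. Then
\[\frac{|A_j\cap P_j|}{|A_j|}\cdot\frac{|A_j\cap P_j|}{|P_j|}\ge K^{-1/c},\]
which gives (a). Put $A_j'=A_j\cap P_j$. The cubes were chosen so that $P_j\supseteq(P_j+V)\cap[m_j]^d$, so $A_j\setminus P_j$ is disjoint from the coset $P_j+V$.

For (b), fix $j$ and put $\phi_F=|A_j\cap F|/|A_j|$ for each coset $F$ of $V$. The sets $(A_j\cap F)+\sum_{i\ne j}A_i'$ lie in distinct cosets. By~\eqref{eq:GRsets} and (a) we get $\sum_F\phi_F^{1/p_j}\le K^{C'}$ for a constant $C'$. So the cosets with $\phi_F<\lambda$ have total weight at most $\lambda^{1-1/p_j}K^{C'}$. Choose $\lambda$ to make this equal to $\eta$. There are at most $1/\lambda\le(K/\eta)^C$ other cosets, and in each of them $A_j$ is covered by one translate of $P_j$.

For (c), put $x_j=|P_j\setminus A_j|/|P_j|$ and $y_j=|A_j\setminus P_j|/|P_j|$. Both are $O(\ep)$ by (a). Let $P=\sum_jP_j$, and let $\nu$ be the proportion of $P$ not covered by $\sum_jA_j'$. We claim that $\nu\lesssim\ep^{1+c}$.

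Assume $\nu>0$. With $k=\dim V$, identify $P_j$ with $[m_j]^k$ and $P$ with $[M]^k$. Under $\pi^{\otimes k}$ each component, and also the sum, is uniform. For some $j$, the event that the sum is uncovered and the $j$-th component is outside $A_j$ has probability at least $\nu/n$. Let $\om$ have the law $\pi^{\otimes k}$ conditioned on this event, so that $D:=D(\om\|\pi^{\otimes k})\le\log(n/\nu)$. Let $\si_1$ be the $j$-th entry and $\si_2$ the sum of the entries of a point of $\prod_i[m_i]$. Their common part is constant, since we may change the other entries freely and transfer a unit to or from the $j$-th. The relative entropies of $\si_1\om$ and $\si_2\om$ are at least $\log(1/x_j)$ and $\log(1/\nu)$. So~\eqref{eq:factor}, with a constant $C\ge2$, gives
\[\log\frac1{x_j}+\log\frac1\nu\le\Big(2-\frac1C\Big)D\le\Big(2-\frac1C\Big)\log\frac n\nu.\]
Thus $\nu^{1-1/C}\le n^2x_j$, which proves the claim.

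For each $j$, the set $(A_j\setminus P_j)+\sum_{i\ne j}A_i'$ is disjoint from $P$. Applying~\eqref{eq:GRsets} to it and dividing by $|P|=\prod_i|P_i|^{1/p_i}$, we find
\begin{align*}
1-\nu+y_j^{1/p_j}\prod_{i\ne j}(1-x_i)^{1/p_i}&\le(1+\ep)\prod_i(1-x_i+y_i)^{1/p_i}\\
&=1+\ep+\sum_i\frac{y_i-x_i}{p_i}+O(\ep^2).
\end{align*}
This shows first that $y_j\lesssim\ep^{p_j}$ for every $j$. It then shows that $\sum_ix_i/p_i\le\ep+O(\ep^{1+c})$, after decreasing $c$ if necessary. Part (c) follows. \qed

\subsection{Examples}\label{sec:examples}
Below, $k$ denotes the dimension of an arbitrary cubical subspace, $P_j$ are cubes along it, and $\kappa_j=\kappa_{p_j}(\mathbf 1_{A_j},P_j)$.

\emph{The dependence on $K$.} Take $A_1=[m_1]^d$ and $A_j=\{0\}$ for $j\ge2$. Then $K=(m_1+1)^{d(1-1/p_1)}$, while $\kappa_1\kappa_2\le(m_1+1)^{k-d}(m_2+1)^{-k}\le2^{-d}$. So a fixed power of $K$ must be lost in~\eqref{eq:main} and in (a).

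\emph{The exceptional points in \textup{(b)}.} Let $n=2$, $m_1=m_2=1$, $d=2r$ and
\[A_1=A_2=\big(\{0,1\}^r\times\{0\}^r\big)\cup\{e_{r+1},\dots,e_{2r}\}.\]
Then $|A_1+A_2|\le3^r+r2^r+r^2$, so $K\to1$ as $r\to\infty$. For large $r$, (a) forces $k=r$. Since $A_1$ spans $\R^{2r}$, at least $r$ translates of $P_1$ are needed to cover it.

\emph{The constant in \textup{(c)}.} Let $A_j\subseteq[m_j]^d$ have density $1-x_j$, with $x_j>0$ small. Every $m_j$-cube satisfies $|A_j\triangle P_j|\ge x_j|P_j|$. Indeed, a cube other than $[m_j]^d$ either is at most half as large, or has a proportion at least $1/(m_j+1)$ of its points outside $[m_j]^d$. On the other hand $1+\ep\le\prod_j(1-x_j)^{-1/p_j}$. So the left side of (c) is at least $(1-o(1))\ep$ as the $x_j$ tend to $0$.

\emph{The dependence on the alphabet.} Let $n=2$, $m_1=m_2=m\ge2$ and $A_1=A_2=[m-1]^d$. Since $|A_j\cap P_j|\le m^k$, we have $\kappa_j\le m^{2k-d}(m+1)^{-k}\le(m/(m+1))^d$. With $h(y)=\log(2-1/y)/\log y$,
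\[\log K=d\log m\,\big(h(m)-h(m+1)\big)\le\frac{C_1d}{m\log m}\]
for an absolute constant $C_1$. Hence the exponent $c$ in~\eqref{eq:main} is at most an absolute multiple of $1/\log m$. We do not know whether this is its true order.

\section{Appendix}
The following is a case of the entropic duality for reverse Brascamp--Lieb inequalities; see Liu, Courtade, Cuff and Verd\'u~\cite{LCCV} and the references there. We give the proof because we need the case of equality.

\begin{lemma}\label{lem:duality}
For random vectors $X_j\in[m_j]^d$ we have $\delta(X_1,\dots,X_n)\ge0$. If the deficit is zero, then the law of $X_j$ is proportional to $f_j^{p_j}$ for some functions $f_j$ that give equality in~\eqref{eq:GR}.
\end{lemma}

\begin{proof}
Let $S_j$ be the support of $X_j$, and let $\zeta$ be the law of the sum under an optimal coupling. Then $\zeta>0$ on $S_1+\dots+S_n$, since otherwise mixing in a little of the product coupling would increase the entropy. So $H$ is differentiable at $\zeta$, and the optimal coupling minimizes the linear functional $\E\log\zeta(X_1+\dots+X_n)$ among all couplings. The minimum is $-H(\zeta)$. By linear programming duality there are functions $\phi_j$ on $S_j$ with
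\[\sum_j\phi_j(x_j)\le\log\zeta\Big(\sum_jx_j\Big)\quad(x_j\in S_j),\qquad\sum_j\E\phi_j(X_j)=-H(\zeta).\]
Let $f_j=e^{\phi_j}$ on $S_j$ and $f_j=0$ elsewhere. Then $f_1\sconv\cdots\sconv f_n\le\zeta$. By~\eqref{eq:GR} and Jensen's inequality,
\[0\ge\log\|f_1\sconv\cdots\sconv f_n\|_1\ge\sum_j\log\|f_j\|_{p_j}\ge\sum_j\Big(\frac{H(X_j)}{p_j}+\E\phi_j(X_j)\Big)=-\delta(X_1,\dots,X_n).\]
If the deficit is zero, all these inequalities are equalities. Equality in Jensen's inequality means that the law of $X_j$ is proportional to $f_j^{p_j}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BIKM} L. Becker, P. Ivanisvili, D. Krachun and J. Madrid, \emph{Discrete Brunn--Minkowski inequality for subsets of the cube}, arXiv:2404.04486.
\bibitem{BKLM} A. Bhangale, S. Khot, Y. P. Liu and D. Minzer, \emph{On approximability of satisfiable $k$-CSPs: VI}, arXiv:2411.15133.
\bibitem{BDFKK} J. Bourgain, S. Dilworth, K. Ford, S. Konyagin and D. Kutzarova, \emph{Explicit constructions of RIP matrices and related problems}, Duke Math. J. 159 (2011).
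\bibitem{Br} G. Brown, \emph{Some inequalities that arise in measure theory}, J. Austral. Math. Soc. Ser. A 45 (1988).
\bibitem{BKMP} G. Brown, M. S. Keane, W. Moran and C. E. M. Pearce, \emph{An inequality, with applications to Cantor measures and normal numbers}, Mathematika 35 (1988).
\bibitem{GK} P. G\'acs and J. K\"orner, \emph{Common information is far less than mutual information}, Problems Control Inform. Theory 2 (1973).
\bibitem{GR} F. Gon\c{c}alves and D. Radchenko, \emph{Sharp lower bounds for sumsets in hypercubes}, arXiv:2607.01458.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.
\bibitem{GoKa} W. T. Gowers and T. Karam, \emph{Low-complexity approximations for sets defined by generalizations of affine conditions}, preprint, 2023.
\bibitem{HS} D. Hajela and P. Seymour, \emph{Counting points in hypercubes and convolution measure algebras}, Combinatorica 5 (1985).
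\bibitem{Ho} J. Hosle, \emph{Stolarsky-type inequalities in a max-convolution problem}, arXiv:2606.07946.
\bibitem{HI} J. Hosle and P. Ivanisvili, \emph{Geometric block exponents and a uniform mixed-alphabet sumset inequality}, arXiv:2606.25350.
\bibitem{LLS} H. J. Landau, B. F. Logan and L. A. Shepp, \emph{An inequality conjectured by Hajela and Seymour arising in combinatorial geometry}, Combinatorica 5 (1985).
\bibitem{LCCV} J. Liu, T. A. Courtade, P. Cuff and S. Verd\'u, \emph{Information-theoretic perspectives on Brascamp--Lieb inequality and its reverse}, arXiv:1702.06260.
\bibitem{MM} K. Makarychev and Y. Makarychev, \emph{Conditionally independent random variables}, preprint, 2005.
\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen, \emph{On reverse hypercontractivity}, Geom. Funct. Anal. 23 (2013).
\bibitem{Od} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988).
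\bibitem{Wi} H. S. Witsenhausen, \emph{On sequences of pairs of dependent random variables}, SIAM J. Appl. Math. 28 (1975).
\bibitem{Wo} D. R. Woodall, \emph{A theorem on cubes}, Mathematika 24 (1977).
\end{thebibliography}

\end{document}
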